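# Level statistics of quantum Hall edge states beyond weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macris proved that, at weak disorder and near the middle of the first Landau gap, the edge levels on a cylinder of circumference $L$ have spacings of order $1/L$. We determine the limiting statistics. For non-degenerate random potentials we treat every gap and every disorder strength $w<B/2$. The unfolded levels form a rigid lattice in the first gap. In the $n$-th gap they form a periodic repetition of the eigenangles of a Haar unitary $n\times n$ matrix. The spectrum of the infinite edge is purely absolutely continuous, of multiplicity exactly $n$. At weak disorder we prove the lattice law for every ergodic potential, so the broadening expected by Macris does not occur.

## 1. Setting and results

Fix $B>0$ and a wall $W$ as in [M]: it is continuous, vanishes for $x\le0$, and satisfies $W'>0$ and $W(x)\asymp x^\gamma$ for $x>0$, where $\gamma\ge2$. Call a real measurable $V$ *admissible* if
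$$|V|\le w_1\ \text{ everywhere},\qquad |V|\le w<B/2\ \text{ for }x\le -x_0 .$$
The constants $w_1,x_0$ are arbitrary, so the disorder near the edge may be arbitrarily strong. On $L^2(\mathbb R^2)$ put
$$H=\tfrac12p_x^2+\tfrac12\Pi^2+W(x)+V(x,y),\qquad \Pi=p_y-Bx .$$
Let $H_L(\Phi)$ be the same operator on the cylinder $0\le y<L$, with $\Pi=p_y-Bx+\Phi/L$. Here $L\ge1$, and $L$ is an integer in statements about random potentials. Fix $n\ge1$ and the gap
$$G=\big((n-\tfrac12)B+w,\ (n+\tfrac12)B-w\big).$$
Let $E_k(\Phi)$ be the eigenvalues in $G$, labelled increasingly and continuously (Lemma 2), and write $E_k=E_k(0)$.

### Previous results

Macris [M, Theorem 1] takes $n=1$, $\|V\|_\infty$ small, $L$ large and energies near $B$. He proves that the analytic branches satisfy
$$E_k(2\pi)=E_{k+1}(0),\qquad 2\pi\alpha/L\le E_{k+1}-E_k\le 2\pi\sqrt{3B}/L .$$
He expects the rescaled spacings to have a limiting histogram that is a broadening of $\delta(s-1)$, of width $O(w^2/B^2)$. I know of no sharper spacing theorem for this model.

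For $H$, pure absolute continuity is known under restrictions on the disorder and the energy [DP, FGW]. Without smallness assumptions, the edge current is known to be quantized [KS, CG]. A nonzero bulk index also forces an absolutely continuous component [BW]. Becker and Yang [BY] bound its multiplicity from below, even in a mobility gap, and note that this gives neither purity nor the exact multiplicity.

Purity and exact multiplicity are known for random Dirac operators with finitely many channels ([SS]; see [LSS, §5] for the chiral case). Lattice spacing is known for ergodic Jacobi matrices with absolutely continuous spectrum [ALS].

### New results

Let $\theta_j$ be the indicator of the strip $j\le y<j+1$, let $\theta=\theta_0$, and let $\tau V(x,y)=V(x,y+1)$. We use three hypotheses.

* **(E)** $V$ is random, admissible with non-random constants, and stationary and ergodic under $\tau$.
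* **(N)** For some open disc $D$ in the strip $0\le y<1$, we have $V=V^\circ+\sum_{i\ge0}\xi_iu_i$. The $u_i$ are non-random real functions that vanish outside $D$ and span a dense subspace of $L^2(D)$, with $u_0>0$ on $D$ and $\sum\|u_i\|_\infty<\infty$. The $\xi_i\in[-1,1]$ have densities and are independent of each other and of $V^\circ$.
* **(I)** The restrictions of $V$ to the strips are independent.

Any ergodic potential satisfies (E) and (N) after one adds independent copies of an arbitrarily small random series of this kind in the translates of $D$.

Under (E), define the integrated density of edge states on $G$, up to a constant, by $\int f\,d\mathcal N=\mathbb E\operatorname{Tr}\theta f(H)\theta$. The *unfolded levels* are $X_k=L\mathcal N(E_k)$.

**Theorem A.** *Assume (E) and (N). Almost surely the following hold.*

*(a) The spectrum of $H$ in $G$ is purely absolutely continuous, of multiplicity exactly $n$. Moreover $d\mathcal N=\rho\,dE$ with $\rho>0$ a.e.*

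*(b) For all $L$ and all $\Phi$, the eigenvalues of $H_L(\Phi)$ in $G$ are simple. The $E_k(\Phi)$ are therefore the analytic branches, and $E_k(\Phi+2\pi)=E_{k+n}(\Phi)$.*

*(c) For every compact interval $\Delta\subset G$,*
$$\lim_{L\to\infty}\frac1L\sum_{E_k\in\Delta}|X_{k+n}-X_k-n|=0 .$$

**Theorem B.** *Assume (E), (N) and (I). Let $E$ be uniform on a compact interval $\Delta\subset G$ and independent of $V$. Then the point process $\{X_k-L\mathcal N(E)\}$ converges in law, jointly with $E$, to*
$$\Xi_n=\{x\in\mathbb R:\ e^{2\pi ix/n}\in\operatorname{spec}U\},$$
*where $U$ is Haar distributed in $U(n)$ and independent of $E$.*

The spacing law of $\Xi_1$ is $\delta(s-1)$. That of $\Xi_2$ has density $\sin^2(\pi s/2)$ on $[0,2]$.

In Macris's regime, (N) is unnecessary and every spacing is controlled.

**Theorem C.** *Let $\Delta\subset(B/2,3B/2)$ be a compact interval. There are $w_0,C>0$ and an open interval $I\supset\Delta$ with the following property. For every $V$ with $|V|\le w_0$ and every $L\ge1$, the eigenvalues of $H_L(\Phi)$ in $I$ are simple and are exactly the solutions of*
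$$L\mathcal N_L(E)\in\Phi/2\pi+\mathbb Z,$$
*where $\mathcal N_L$ is analytic on $I$, with $C^{-1}\le\mathcal N_L'\le C$ and $|\mathcal N_L''|\le C$. In particular, consecutive spacings have ratio $1+O(1/L)$. If (E) also holds, then $\rho=\mathcal N'$ is analytic on $I$ and almost surely*
$$\max_{E_k\in\Delta}\big|L\rho(E_k)(E_{k+1}-E_k)-1\big|\to0 .$$

Hypothesis (N) requires infinitely many random parameters in a disc. An alloy potential with one parameter per site is therefore covered only by Theorem C.

The main step is to show that the asymptotic velocity along the edge is a function of $H$. Quantization of the current identifies this function as $n/2\pi\rho$. The spectral flow then converts velocities into spacings.

## 2. Preliminaries

We write $\|\cdot\|_p$ for Schatten norms and $P(\cdot)$ for spectral projections.

### Standard facts

**(F1) The clean edge** [M, §2]. For $V=0$ the eigenvalues are $\epsilon_j((2\pi m+\Phi)/L)$, with $j\ge0$ and $m\in\mathbb Z$. The band $\epsilon_j$ has range $((j+\frac12)B,\infty)$, and $\epsilon_j'=\langle\Pi\rangle=B^{-1}\langle W'\rangle>0$.

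**(F2) Solutions.** A nonzero solution of $H\psi=E\psi$ on a connected open set is continuous. By unique continuation its zero set is nowhere dense. Caccioppoli's inequality bounds $p_x\psi$ and $\Pi\psi$ in $L^2$ of a strip by $\psi$ and $H\psi$ in $L^2$ of a wider strip.

Let $\psi,\phi$ be solutions for $(V,E)$ and $(V',E')$ that are square integrable on strips. Define the flux form
$$[\psi,\phi](y)=\pi\int\big(\overline{\Pi\psi}\,\phi+\bar\psi\,\Pi\phi\big)dx .$$
Green's identity gives
$$\frac d{dy}[\psi,\phi]=2\pi i\int(E'-E+V-V')\,\bar\psi\phi\,dx. \tag{1}$$

**(F3) Eigenfunction expansion** [PSW]. Let $\int^\oplus\mathfrak h_E\,d\mu(E)$, with $\mathfrak h_E\neq0$, be a spectral representation of $H$. There are injective linear maps $\Psi_E$ from $\mathfrak h_E$ to the solutions at energy $E$ such that $\hat g(E)=\Psi_E^*g$ for compactly supported $g$. Thus
$$\operatorname{Tr}1_SP(N)1_S=\int_N\|1_S\Psi_E\|_2^2\,d\mu .$$
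By (F2), $1_DP(N)=0$ implies $P(N)=0$. We normalize $\mu$ so that its absolutely continuous part has density $0$ or $1$.

**(F4) Spectral averaging** [CH]. If $u\ge0$ is bounded and $N$ is Lebesgue null, then $u^{1/2}P_{H+su}(N)=0$ for a.e. $s$. For $u=u_0$, (F3) then gives $P_{H+su_0}(N)=0$.

**(F5) Trace class scattering** [Y, Chapters 5–7]. Let $\chi$ be the indicator of a disc. By the diamagnetic inequality, $\chi(H+i)^{-1}$ is Hilbert–Schmidt. Consequently the compact norm limit $R(E)=\chi(H-E-i0)^{-1}\chi$ exists for a.e. $E$, and $\operatorname{Im}R(E)=\pi\chi\Psi_E\Psi_E^*\chi$ a.e. where $\mu$ has density $1$. For bounded real $u=\chi u$, the wave operators $\Omega_\pm(H+\lambda u,H)$ exist and are complete. The operator $\Omega_+^*\Omega_-$ has fibres
$$S_\lambda(E)=1-2\pi i\lambda\,\Psi_E^*\chi\,(1+\lambda uR(E))^{-1}u\,\Psi_E\quad\text{for a.e. }E. \tag{2}$$

### Locality and spectral flow

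**Lemma 1.** *Let $A$ be $f(H)$, $\Pi f(H)$ or $f(H)\Pi g(H)$, with $f,g\in C_c^\infty(G)$. Let $A_L$ be the same expression on a cylinder with an admissible potential.*

*(i) $\|\theta_jA\|_{3/2}$ and $\|\theta_jA_L\|_{3/2}$ are bounded.*

*(ii) Identify the cylinder with the band $|y-j|<L/2$, and gauge the flux away there. If the two potentials agree on $|y-j|<r\le L/2$, then $\|\theta_jA-\theta_jA_L\|_2\to0$ as $r\to\infty$.*

*Both statements are uniform in the potentials, in $j,L,\Phi$, and in $f,g$ in bounded sets.*

*Proof.* We use finite propagation speed, following Cheeger, Gromov and Taylor. Write
$$f(H)=\int\kappa(t)\cos\big(t\sqrt{2(H+w_1)}\big)dt$$
with $\kappa$ Schwartz. Cutting the integral off smoothly to $|t|<r$ gives an operator $f^r(H)$ of range at most $r$. For any set $S$, the operator $1_Sf^r(H)$ depends only on the coefficients within distance $r$ of $S$. Also $\|(H+i)(f-f^r)(H)\|=O(r^{-\infty})$. This proves (ii) in operator norm.

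Let $\chi$ be the indicator of a unit square at abscissa $x$. For $x\ll0$, compare $H$ with the Landau Hamiltonian plus $V1_{x\le-x_0}$. For $x\gg0$, compare it with the operator in which $W$ is replaced by $\max(W,w_1+\sup G)$. Neither has spectrum in $G$, so $\|\chi f(H)\|=O(\langle x\rangle^{-\infty})$.

The diamagnetic heat kernel bound gives, summing over unit squares $\chi'$,
$$\|\chi e^{-2H}\|_1\le\sum_{\chi'}\|\chi e^{-H}\chi'\|_2\|\chi'e^{-H}\|_2\le C.$$
Hence $\|\chi f(H)\|_1\le C$. Interpolating and summing along the strip proves (i) for $f(H)$, and so for $f(H)\Pi g(H)$. Caccioppoli's inequality gives it for $\Pi f(H)$. The same argument applies on the cylinder. Interpolating between (i) and the norm estimate gives (ii). ∎

In particular $f(H_L(\Phi))$ is compact, so the spectrum in $G$ is discrete. Under (E), Lemma 1 and Birkhoff's theorem give
$$L^{-1}\|A_L\|_2^2\to\mathbb E\|\theta A\|_2^2 \tag{3}$$
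almost surely and in mean, uniformly in $\Phi$. This also holds for sums and averages of such operators. Thus $L^{-1}\sum\delta_{E_k}\to d\mathcal N$ vaguely on $G$.

The next lemma is a form of the known quantization of the edge current [KS, CG].

**Lemma 2.** *Let $V$ be admissible. There are continuous functions $E_k:\mathbb R\to\overline G$, nondecreasing in $k\in\mathbb Z$ and tending to the endpoints of $G$ as $k\to\pm\infty$, whose values in $G$ list the eigenvalues with multiplicity. They are Lipschitz with constant $C/L$, and $E_k(\Phi+2\pi)=E_{k+n}(\Phi)$. For real $f\in C_c^\infty(G)$,*
$$\operatorname{Re}\operatorname{Tr}\theta\Pi f(H)\theta=\frac n{2\pi}\int f\,dE. \tag{4}$$

*Proof.* Consider the potentials $sV$, $0\le s\le1$. We seek an integer function $N(E,\Phi,s)$ that is locally constant off the spectrum and increases by the multiplicity when $E$ crosses an eigenvalue. Locally in $(\Phi,s)$ it exists, by counting from an energy outside the spectrum, and it is unique up to a constant. Hence it exists on $\mathbb R\times[0,1]$.

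By gauge equivalence, $N(E,\Phi+2\pi,s)-N(E,\Phi,s)$ is constant. By (F1) it equals $-n$ at $s=0$. Put $E_k(\Phi)=\inf\{E\in G:N(E,\Phi,1)\ge k\}$, with $\inf\emptyset=\sup G$. This gives the labelling and the flow relation.

Outside a countable set of $\Phi$, analytic perturbation theory gives orthonormal eigenfunctions $\varphi_k$ with
$$LE_k'(\Phi)=\langle\varphi_k,\Pi\varphi_k\rangle. \tag{5}$$
The Lipschitz bound follows from $\|\Pi\varphi_k\|^2\le2(E_k(\Phi)+w_1)$.

By (1), $[\varphi_k,\varphi_k]$ is constant in $y$, so $E_k'=\operatorname{Re}\langle\theta\varphi_k,\Pi\varphi_k\rangle$. Therefore
$$\int_0^{2\pi}\operatorname{Re}\operatorname{Tr}\theta\Pi f(H_L(\Phi))\theta\,d\Phi=\sum_k\int_{E_k}^{E_{k+n}}f=n\int f .$$
Apply this to the cylinder carrying $V|_{|y|<L/2}$. Factor the operator as $(\theta\Pi f)(\tilde f\theta)$ with $\tilde ff=f$, and use Lemma 1 as $L\to\infty$. This gives (4). ∎

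By (4), Lebesgue measure on $G$ is absolutely continuous with respect to $\mu$. So $\mu$ has density $1$ on $G$, for every admissible $V$.

### Linear algebra

**Lemma 3.** *Let $F\ne0$ be a finite-dimensional space of bounded solutions of one equation $H\eta=E\eta$ in $D$, with any inner product. Let $A_i$ be the Hermitian operator on $F$ with form $\int u_i\bar\eta\eta'$, and let $\mathcal A$ be the real span of the $A_i$.*

*(i) If $\dim F\ge2$, then $\dim\mathcal A\ge3$.*

*(ii) For each hyperplane $K\subset F$, some $A\in\mathcal A$ has no eigenvector in $K$.*

*(iii) $i\mathcal A$ generates the Lie algebra $\mathfrak u(F)$.*

*Proof.* Let $e_r\in F$ represent evaluation at $r\in D$, so that $A_i=\int u_i(r)e_re_r^*\,dr$. Since the $u_i$ span a dense subspace, a Hermitian operator orthogonal to all $A_i$ is orthogonal to all $e_re_r^*$. Hence $e_re_r^*\in\mathcal A$. By (F2), $e_r$ can be chosen outside any finite union of proper subspaces.

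(i) Choose three pairwise non-proportional $e_r$. The operators $e_re_r^*$ are then linearly independent.

(ii) We use induction on $\dim F$; dimension one is trivial. Choose $e=e_r\notin K\cup K^\perp$. By induction there is $A\in\mathcal A$ whose compression to $e^\perp$ has no eigenvector in $K\cap e^\perp$. As $t\to\infty$, a limit of unit eigenvectors of $A+t\,ee^*$ is either a multiple of $e$ or an eigenvector of that compression. Neither lies in $K$, so any large $t$ works.

(iii) Choose evaluation vectors $e_1,e_2,\dots$ with $e_{m+1}$ in neither $F_m=\operatorname{span}(e_1,\dots,e_m)$ nor $F_m^\perp$. The algebra contains $\mathfrak u(F_1)$. Suppose it contains $\mathfrak u(F_m)$. The commutator of $i1_{F_m}$ with $ie_{m+1}e_{m+1}^*$ is a nonzero block off-diagonal element of $\mathfrak u(F_{m+1})$. Its conjugates under $U(F_m)$ span all such elements. Together with $\mathfrak u(F_m)$, these generate $\mathfrak u(F_{m+1})$. ∎

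In §§3–6 we assume (E) and (N).

## 3. No crossings: proof of Theorem A(b)

We use a codimension count in the manner of von Neumann and Wigner. Fix $L$ and $V^\circ$. For $m\ge2$, let $Y_{mij}$ be the set of $(\xi,\Phi,E)$ such that $E\in G$ has multiplicity exactly $m$, and $A_i,A_j,1$ are linearly independent on the eigenspace. By Lemma 3(i), these sets cover all degeneracies.

Freeze all coordinates of $\xi$ except $\xi_i,\xi_j$. Near a point of $Y_{mij}$, the Riesz projection reduces the operator to a smooth Hermitian $m\times m$ matrix. Its derivatives in $\xi_i,\xi_j$ at that point are $A_i,A_j$. At nearby points of $Y_{mij}$ the matrix is scalar. By the implicit function theorem, $(\xi_i,\xi_j)$ is there a $C^1$ function of $\Phi$.

The exceptional pairs $(\xi_i,\xi_j)$ thus lie on countably many $C^1$ curves and have probability zero. Lemma 2 gives the flow relation. ∎

## 4. Absence of singular spectrum

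**Proposition 4.** *Almost surely $H$ is purely absolutely continuous in $G$.*

The proof combines spectral averaging, as in [JL], with a Fermi golden rule argument, as in [AHS]. It shows that at fixed energy, singular behaviour has codimension two.

*Proof.* Fix $V^\circ$, with operator $H^\circ$. Let $\mathcal G$ be the set of $E\in G$ at which the limits in (F5) for $H^\circ$ exist for all discs, and at which the limit $R=R(E)$ on $L^2(D)$ has $\operatorname{Im}R\ne0$. This set has full measure in $G$.

By elliptic regularity, $R$ and $R^*$ map into bounded functions. Both are right inverses of $H^\circ-E$ in $D$. For bounded real $Q$ on $D$, put $K(Q)=\ker(1+RQ)$. If $K(Q)=0$, the sandwiched resolvent of $H^\circ+Q$ has the finite boundary value $(1+RQ)^{-1}R$.

Singular parts of measures are carried by the energies with infinite boundary values. By (F3) and (F4), it therefore suffices to prove that for $Q=\sum\xi_iu_i$, almost surely
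$$P(\{E\in\mathcal G:K(Q)\ne0\})=0. \tag{6}$$

*Step 1: an orthogonality relation.* Fix $E\in\mathcal G$ with $K=K(Q)\ne0$. For any real $Q'$ and $\varphi'\in K(Q')$, the number $\langle Q'\varphi',RQ'\varphi'\rangle=-\langle Q'\varphi',\varphi'\rangle$ is real. Since $\operatorname{Im}R\ge0$, we get
$$(\operatorname{Im}R)\,Q'\varphi'=0,\qquad R^*Q'\varphi'=-\varphi'. \tag{7}$$
Hence $QK\subset\ker(1+RQ)^*$. Equality holds because $Q$ is injective on $K$ and $1+RQ$ has index zero.

Choose $0\ne\psi^\circ\in\operatorname{Ran}\operatorname{Im}R$. By (7), $\psi^\circ\perp QK$, so we can solve $(1+RQ)\psi=\psi^\circ$. The space $F=K\oplus\mathbb C\psi$ consists of bounded solutions for $H^\circ+Q$ in $D$. For $\eta\in F$ and $\varphi'\in K(Q')$, (7) gives
$$0=\langle(1+RQ)\eta,Q'\varphi'\rangle=\langle\eta,(Q'-Q)\varphi'\rangle. \tag{8}$$

*Step 2: isolation.* Give $F$ the inner product $\int u_0\bar\eta\eta'$, so that $A_0=1$. The property in Lemma 3(ii) is open and unaffected by adding scalars. So there is a nonzero rational combination $q$ of $u_1,\dots,u_N$, for some $N$, whose operator on $F$ has no eigenvector in $K$. We claim that $(0,0)$ is isolated in
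$$\{(s,t)\in\mathbb R^2:K(Q+su_0+tq)\ne0\}.$$

Suppose not, and take nonzero points $(s,t)\to0$ of this set, with unit kernel vectors. Since $R$ is compact, along a subsequence these vectors converge to a unit vector $\varphi\in K$, and $(s,t)/|(s,t)|\to(s_*,t_*)$. By (8),
$$\langle\eta,(s_*u_0+t_*q)\varphi\rangle=0\quad\text{for all }\eta\in F.$$
As $u_0>0$, we have $t_*\ne0$. So $\varphi$ is an eigenvector lying in $K$, a contradiction.

*Step 3: averaging.* Fix one of the countably many $q$, and any plane $\{Q_*+su_0+tq\}$. For each $E$, the points of the plane that are isolated in the above sense form a countable set. Let $N_t$ be the set of $E$ for which $(s,t)$ is such a point for some $s$. Isolation is a Borel condition, so $\{(E,t):E\in N_t\}$ is Lebesgue measurable. By Fubini, $N_t$ is null for a.e. $t$. By (F4), the operator at $(s,t)$ satisfies $P(N_t)=0$ for a.e. $(s,t)$.

Given the other variables, $(\xi_0,\dots,\xi_N)$ has a density on $\mathbb R^{N+1}$, and this space is foliated by such planes. Taking the union over $q$ proves (6). ∎

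In particular $d\mathcal N=\rho\,dE$.

## 5. The asymptotic velocity

Consider bounded families $A=A(V)$ that are covariant under $\tau$, and put $\|A\|_{\mathcal K}^2=\mathbb E\|\theta A\|_2^2$. By stationarity,
$$\|A\|_{\mathcal K}^2=\sum_j\mathbb E\|\theta_0A\theta_j\|_2^2=\sum_j\mathbb E\|\theta_{-j}A\theta_0\|_2^2=\|A^*\|_{\mathcal K}^2 .$$
Hence conjugation by $e^{iH}$ is unitary on the associated Hilbert space $\mathcal K$. Fix a real $f\in C_c^\infty(G)$, and for nonzero integers $T$ put
$$J_T=\frac1T\int_0^Te^{itH}\Pi f(H)e^{-itH}dt .$$

By the mean ergodic theorem, $J_T$ has the same limit $J_\infty$ in $\mathcal K$ as $T\to+\infty$ and as $T\to-\infty$. Along a non-random sequence $T_m\to\infty$, all $J_{\pm T_m}\theta_j$ converge almost surely. The $J_T$ are uniformly bounded, so almost surely
$$J_{T_m}\text{ and }J_{-T_m}\text{ converge strongly to the same operator }J_\infty. \tag{9}$$
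It commutes with $H$, because $\|[J_T,e^{isH}]\|\le C|s/T|$.

**Proposition 5.** *We have $\rho>0$ a.e. Almost surely $J_\infty=(fv)(H)$, where $v=n/(2\pi\rho)$.*

*Proof.* For almost every $V$ and each $i$, there are nonzero $\lambda\to0$ for which $V+\lambda u_i$ also satisfies (9). Use primes for such a potential.

Let $\phi_1,\phi_2\in\operatorname{Ran}P(G)$. Put $\eta_1=e^{-itH}\phi_1$ and $\eta_2=e^{-itH}f(H)\phi_2$. Define $\eta_1',\eta_2'$ likewise from $H'$ and $\Omega_\pm\phi_1,\Omega_\pm\phi_2$. As $t\to\pm\infty$ we have $\eta_a'-\eta_a\to0$, while $\Pi\eta_a$ and $\Pi\eta_a'$ stay bounded. Hence
$$\langle\eta_1',\Pi\eta_2'\rangle-\langle\eta_1,\Pi\eta_2\rangle\to0.$$
Averaging in $t$ gives $\Omega_\pm^*J_\infty'\Omega_\pm=J_\infty$ on $\operatorname{Ran}P(G)$, for both signs. By completeness, $\Omega_+^*\Omega_-$ commutes with $J_\infty$.

Letting $\lambda\to0$ in (2), we find that for a.e. $E$ the fibre $J_\infty(E)$ commutes with all the operators $\Psi_E^*u_i\Psi_E$. This self-adjoint family is irreducible. Indeed, let $h$ lie in an invariant subspace and $h'$ in its orthogonal complement. Then $\overline{\Psi_Eh}\,\Psi_Eh'$ is orthogonal to every $u_i$, so it vanishes on $D$. By (F2), $h=0$ or $h'=0$.

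Schur's lemma and Proposition 4 now give $J_\infty=\nu(H)$ for a bounded function $\nu$ on $G$. This function is the density of $\operatorname{Tr}\theta J_\infty P(\cdot)\theta$ with respect to $\operatorname{Tr}\theta P(\cdot)\theta$, so it depends measurably on $V$. It is $\tau$-invariant by covariance, and hence non-random. It vanishes where $f$ does, and $f(H)J_T$ is self-adjoint, so $\nu$ is real.

For real $h\in C_c^\infty(G)$, the element $h(H)$ of $\mathcal K$ is invariant. Therefore (4) gives
$$\int h\nu\rho\,dE=\operatorname{Re}\mathbb E\operatorname{Tr}\theta J_\infty h(H)\theta=\operatorname{Re}\mathbb E\operatorname{Tr}\theta\Pi(fh)(H)\theta=\frac n{2\pi}\int fh\,dE .$$
Thus $\nu\rho=nf/2\pi$. Since $f$ was arbitrary, $\rho>0$ a.e. ∎

From now on, $\Delta'\subset G$ is a compact interval containing $\Delta$ in its interior, and $f=1$ on $\Delta'$.

### End of the proof of Theorem A(a)

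We show that for a.e. $E\in G$,
$$[\Psi_Eh,\Psi_Eh']=\langle h,h'\rangle. \tag{10}$$
By (4), the form on the left has trace $n$. So (10) implies $\dim\mathfrak h_E=n$.

Let $Y_T=T^{-1}e^{iTH}ye^{-iTH}$. Take $\phi=f_1(H)g$, with $g$ compactly supported and $f_1$ smooth and supported in $\Delta$. By the proof of Lemma 1, $\phi_t=e^{-itH}\phi$ lies in the domain of $y$. Along $T=\pm T_m$,
$$Y_T\phi=T^{-1}y\phi+J_T\phi\to v(H)\phi .$$
Hence $(Y_T-z)^{-1}(v(H)-z)\phi\to\phi$ for nonreal $z$. By density, for every $\phi\in\operatorname{Ran}P(\Delta)$ the spectral measure of $Y_T$ converges weakly to that of $v(H)$, which is carried by $(0,\infty)$.

Let $\Lambda(y)=\int_{-\infty}^y\theta$. It follows that $\langle\phi_t,\Lambda\phi_t\rangle$ tends to $\|\phi\|^2$ along $T_m$ and to $0$ along $-T_m$. Suppose that $\theta\Psi_E$ and $\theta\Pi\Psi_E$ are uniformly bounded where $\hat\phi\neq0$. Plancherel's theorem in $t$ gives
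$$\|\phi\|^2=\int_{\mathbb R}\operatorname{Re}\langle\theta\phi_t,\Pi\phi_t\rangle dt=\int[\Psi_E\hat\phi(E),\Psi_E\hat\phi(E)]\,dE .$$
We may multiply $\hat\phi$ by any indicator function of $E$, so (10) follows by polarization. ∎

### Proof of Theorem A(c)

We use the variance argument from quantum ergodicity. Given $\varepsilon>0$, choose a real $g\in C_c^\infty(G)$ with $\int|g-f^2v|^2\rho\,dE<\varepsilon$. By Proposition 5, $A=f(H)J_T-g(H)$ satisfies $\|A\|_{\mathcal K}^2<\varepsilon$ for some $T$. By (3), almost surely and in mean,
$$\limsup_{L\to\infty}\ \sup_\Phi L^{-1}\|A_L\|_2^2\le\varepsilon. \tag{11}$$

Put $\sigma_k=L(E_{k+n}-E_k)/2\pi$, and let $E_k\in\Delta$ with $L$ large. By Lemma 2 and (5), $\sigma_k$ is the mean over $\Phi\in[0,2\pi]$ of
$$\langle\varphi_k,\Pi\varphi_k\rangle=g(E_k(\Phi))+\langle\varphi_k,A_L\varphi_k\rangle .$$
Since $E_k(\Phi)=E_k+O(1/L)$, (11) gives
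$$\limsup_{L\to\infty} L^{-1}\sum_{E_k\in\Delta}|\sigma_k-g(E_k)|^2\le\varepsilon.$$
Now use $L^{-1}\sum\delta_{E_k}\to\rho\,dE$ and let $\varepsilon\to0$. For every continuous function $r$ we obtain
$$\frac1L\sum_{E_k\in\Delta}|2\pi\sigma_kr(E_k)-n|\to\int_\Delta|2\pi vr-n|\,\rho\,dE=n\int_\Delta|r-\rho|\,dE .$$

We have $X_{k+n}-X_k=L\int_{E_k}^{E_{k+n}}\rho$, while $L\int_{E_k}^{E_{k+n}}r=2\pi\sigma_kr(E_k)+o(1)$ uniformly. The intervals $[E_k,E_{k+n})$ cover each point at most $n$ times. So the upper limit in (c) is at most $2n\int_{\Delta'}|r-\rho|$, which can be made arbitrarily small. ∎

## 6. Proof of Theorem B

### Transport along the edge becomes Haar distributed

By Fubini, for a.e. $E$ the preceding constructions are valid almost surely. Fix such an $E$, with $\rho(E)=\mathbb E\|\theta\Psi_E\|_2^2<\infty$.

Choose an orthonormal basis of $\mathfrak h_E$, measurably in $(E,V)$. Then $\Psi_E$ becomes a row $\Psi(V)=(\psi_1,\dots,\psi_n)$ of solutions with $[\Psi,\Psi]=1$. By covariance,
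$$\Psi(V)(x,y+m)=\Psi(\tau^mV)(x,y)\,C_m(V)$$
for a cocycle $C_m(V)\in U(n)$. Let $\Gamma\psi=(\psi,\Pi\psi)|_{|y|<1}$, viewed as a vector in $L^2\oplus L^2$. The means of $[\psi,\phi]$ over $[0,1]$ and over $[-1,0]$ are bounded forms in $\Gamma\psi,\Gamma\phi$.

**Lemma 6.** *Suppose $V'$ has the same law as $V$ and agrees with it for $y\ge y_0$. Then $M_+=[\Psi(V'),\Psi(V)](y)$ is constant for $y\ge y_0$ and is unitary. Also $C_m(V')M_+C_m(V)^*\to1$ in probability as $m\to+\infty$. Agreement for $y\le y_0$ likewise gives a unitary $M_-$, with $m\to-\infty$.*

*Proof.* Constancy follows from (1). For large $m$, the matrix $C_m(V')M_+C_m(V)^*$ equals $[\Psi(\tau^mV'),\Psi(\tau^mV)]$ on $[0,1]$. Approximate $\Gamma\Psi$ in probability by functions of finitely many strips. This shows that $\Gamma\Psi(\tau^mV')-\Gamma\Psi(\tau^mV)\to0$ in probability. The matrix therefore tends to $1$, which forces $M_+$ to be unitary. ∎

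**Lemma 7.** *The triple $(V,\tau^LV,C_L)$ converges in law to an independent triple whose last entry is Haar distributed.*

*Proof.* We adapt the Hopf argument for mixing, in the form given by Coudène [C]. Let $\varrho$ be a nontrivial irreducible unitary representation of $U(n)$. On square integrable functions of $V$ with values in its space, define the unitary group
$$\mathcal U^mF=\varrho(C_m)^*\,F\circ\tau^m.$$
By (I) and the Peter–Weyl theorem, it suffices to show that $\mathcal U^m\to0$ weakly.

Let $\mathcal W_\pm$ be the closed span of all weak limit points of $\mathcal U^mF$ as $m\to\pm\infty$, over all $F$. Both spaces have orthogonal complement $\{F:\langle F,\mathcal U^mF\rangle\to0\}$, so they coincide.

Obtain $V'=V+\lambda u_i$ by resampling $\xi_i$. Lemma 6 applies on both sides. Together with approximation of $F$ by functions of finitely many strips, it gives
$$(\mathcal U^mF)(V')-\varrho(M_\pm)(\mathcal U^mF)(V)\to0\quad\text{in }L^2,\qquad m\to\pm\infty .$$
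So every $F\in\mathcal W_+=\mathcal W_-$ satisfies $F(V')=\varrho(M_\pm)F(V)$ for both signs. Thus $M_-^*M_+$ lies in the stabilizer of $F(V)$. By (1),
$$M_-^*M_+=1+2\pi i\lambda\,M_-^*\int u_i\,\Psi(V')^*\Psi(V).$$

By Lusin's theorem and the Lebesgue density theorem, for a.e. $V$ these relations hold along nonzero $\lambda\to0$ with $\Gamma\Psi(V')\to\Gamma\Psi(V)$. Along that sequence $M_-\to1$. So the Lie algebra of the stabilizer contains $i\int u_i\Psi(V)^*\Psi(V)$, for every $u_i$. By Lemma 3(iii) the stabilizer is all of $U(n)$. Hence $F=0$. ∎

Let $\tilde V_L$ equal the $L$-periodic extension of $V|_{0\le y<L}$ on $|y|<\lfloor L/2\rfloor$, and fill the other strips with independent copies. By (I), $\tilde V_L$ has the law of $V$. Put
$$M_+^L=[\Psi(V),\Psi(\tilde V_L)](0),\qquad M_-^L=[\Psi(\tau^LV),\Psi(\tilde V_L)](0),\qquad U_L=(M_+^L)^*C_L^*M_-^L .$$

By Lemma 7, $(V,\tau^LV,\tilde V_L,C_L)$ converges in law to $(V,V',\tilde V,C_\infty)$, using the $L^1_{\rm loc}$ topology on potentials. Here $\tilde V$ equals $V$ for $y\ge0$ and $V'$ for $y<0$. Each of the three potentials has a law independent of $L$, so Lusin's theorem lets us include their images under $\Gamma\Psi$ in the convergence. By Lemma 6, $M_\pm^L$ converge in law to unitaries independent of $C_\infty$. Hence, for a.e. $E$,
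$$U_L\text{ converges in law to a Haar unitary.} \tag{12}$$

### The eigenvalues near $E$

Now let $E$ be random and $\Phi=0$. Write $o(1)$ for convergence to zero in probability. Let $k$ be the least index with $E_k>E$. For fixed $a\in\mathbb Z$ put
$$s_a=L(E_{k+a}-E),\qquad \phi_a=\sqrt L\,\varphi_{k+a},$$
with $\phi_a$ extended periodically. By Lemma 2 all spacings are $O(1/L)$. So $s_a$ is bounded, and given $V$, the index $k+a$ takes each value with probability $O(1/L)$. For random variables $\beta_l\ge0$ independent of $E$, and $L$ large, we get
$$\mathbb E\,\beta_{k+a}\le\frac CL\,\mathbb E\sum_{E_l\in\Delta'}\beta_l. \tag{13}$$

*Step 1. There are tight random vectors $z_a\in\mathbb C^n$ with*
$$\Gamma\phi_a=\Gamma\Psi(\tilde V_L)z_a+o(1). \tag{14}$$

By (13) and Lemma 1, $\mathbb E\|\Gamma\phi_a\|^2\le C$. Let $Q(E,V)$ be the projection onto the orthogonal complement of the range of $\Gamma\Psi$. Averaging $Q$ over short energy intervals gives finite sums
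$$\tilde Q(E,V)=\sum_mf_m(E)^2Q_m(V),\qquad 0\le\tilde Q\le1,$$
with $f_m$ smooth and supported in $\Delta'$, and with $\mathbb E\int_{\Delta'}\|\tilde Q-Q\|\,dE$ arbitrarily small. By (13) and Lemma 1(ii),
$$\mathbb E\|\tilde Q(E_{k+a},\tilde V_L)\Gamma\phi_a\|^2\le C\,\mathbb E\sum_l\langle\Gamma\varphi_l,\tilde Q(E_l,\tilde V_L)\Gamma\varphi_l\rangle\to C\,\mathbb E\int_{\Delta'}\operatorname{tr}\big((\Gamma\Psi)^*(\tilde Q-Q)\Gamma\Psi\big)dE .$$
The right side tends to zero as $\tilde Q\to Q$, by dominated convergence. Since $\tilde Q$ is uniformly continuous in energy, $Q(E,\tilde V_L)\Gamma\phi_a=o(1)$. This is (14). The $z_a$ are tight because $\Gamma\Psi(\tilde V_L)$ is injective and its law does not depend on $L$.

*Step 2. If $\eta$ is a random vector with $\|\eta\|$ tight and $(H_L-E)\eta=o(1)$, then*
$$\langle\eta,\Pi\varphi_{k+a}\rangle=v(E)\langle\eta,\varphi_{k+a}\rangle+o(1). \tag{15}$$

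Take $g,T,A_L$ as in (11). Then
$$\langle\eta,(A_L+g(H_L))\varphi_{k+a}\rangle=\langle h(H_L)\eta,\Pi\varphi_{k+a}\rangle,\qquad h(\lambda)=\frac{f(\lambda)}T\int_0^Te^{-it(\lambda-E_{k+a})}dt .$$
The function $h$ is Lipschitz uniformly in $L$, and $h(E_{k+a})=1$. So $h(H_L)\eta=\eta+o(1)$. By (11) and (13), $\limsup\mathbb E\|A_L\varphi_{k+a}\|^2\le C\varepsilon$. Finally $g(E)\to v(E)$ in probability as $\varepsilon\to0$. This proves (15).

*Step 3. We have*
$$U_Lz_a=e^{is_a/v(E)}z_a+o(1). \tag{16}$$

Let $\gamma(t)=[\Psi(V),\phi_a](Lt)\in\mathbb C^n$ for $0\le t\le1$. By (1),
$$\gamma'(t)=2\pi is_a\int\Psi(V)^*\phi_a\,dx\,\Big|_{y=Lt}.$$
Consequently
$$|\gamma(t_2)-\gamma(t_1)|^2\le \frac CL\int_{Lt_1<y<Lt_2}|\Psi(V)|^2.$$
By Birkhoff's theorem, the right side tends to $C\rho(E)(t_2-t_1)$ uniformly in $t_1<t_2$. Averaging over the first and last strips and using (14) gives
$$\gamma(0)=M_+^Lz_a+o(1),\qquad\gamma(1)=C_L^*M_-^Lz_a+o(1).$$
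In particular $\gamma$ is tight in $C[0,1]$.

For real $\Theta\in C_c^\infty(0,1)$, the vector $\eta=L^{-1/2}\Theta(y/L)\psi_j$ satisfies the assumptions of Step 2. Indeed, $(H_L-E)\eta$ involves only derivatives of the cutoff, which are $O(1/L)$. Moreover
$$\int\Theta\gamma_j'=2\pi is_a\langle\eta,\varphi_{k+a}\rangle,\qquad\int\Theta\gamma_j=2\pi\langle\eta,\Pi\varphi_{k+a}\rangle+o(1).$$
By (15), every limit in law of $(E,s_a,\gamma)$ satisfies $v(E)\gamma'=is_a\gamma$ in distributions. Hence $\gamma(1)=e^{is_a/v(E)}\gamma(0)+o(1)$. Multiplying by $(M_+^L)^*$ gives (16).

*Step 4. Counting.* By (1), $[\phi_a,\phi_b]$ varies by at most $2\pi|s_a-s_b|$ on $[0,L]$. By (15), its mean is $2\pi v(E)\delta_{ab}+o(1)$. By (14), its value at $0$ is $z_a^*z_b+o(1)$. Therefore
$$|z_a^*z_b-2\pi v(E)\delta_{ab}|\le2\pi|s_a-s_b|+o(1). \tag{17}$$

Put $x_a=X_{k+a}-L\mathcal N(E)$. By Lebesgue differentiation, $x_a=\rho(E)s_a+o(1)$, so $s_a/v(E)=2\pi x_a/n+o(1)$. By Theorem A(c) and (13), $x_{a+n}-x_a=n+o(1)$.

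Take any subsequential limit in law of $(E,U_L,(x_a,z_a)_{a\in\mathbb Z})$. By (12), the limit $U$ is Haar and independent of $E$, so its spectrum is almost surely simple. By (16) and (17), $z_a$ is a nonzero eigenvector of $U$ with eigenvalue $e^{2\pi ix_a/n}$. If $x_a=x_b$ with $a\ne b$, then (17) gives $z_a\perp z_b$, which contradicts simplicity.

Thus $(x_a)$ is a strictly increasing sequence in $\Xi_n$ with $x_{a+n}=x_a+n$. Since $\Xi_n$ has exactly $n$ points per period, the sequence exhausts it. ∎

## 7. Proof of Theorem C

We continue the flux into the complex plane, as Hatano and Nelson did. Choose compact intervals $\Delta\Subset\Delta'\Subset\Delta''\subset(B/2,3B/2)$. Take $w_0$ small enough that $\Delta''\subset G$, with $n=1$. Let $H^e$ be the cylinder operator with $V=0$.

We first recall the positive current estimate (compare [M, Lemma 2]). There are $\alpha,\varepsilon>0$, independent of $L$ and $\Phi$, such that
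$$E\in\Delta',\quad\|\psi\|=1,\quad\|(H^e-E)\psi\|\le\varepsilon\quad\Longrightarrow\quad\langle\psi,\Pi\psi\rangle\ge\alpha. \tag{18}$$
Indeed, $\psi_0=1_{\Delta''}(H^e)\psi$ satisfies $\|\psi-\psi_0\|\le C\varepsilon$. By (F1), $\langle\psi_0,\Pi\psi_0\rangle\ge2\alpha\|\psi_0\|^2$ for some $\alpha>0$. Since $\Pi\psi$ and $\Pi\psi_0$ are bounded, (18) follows for small $\varepsilon$.

For real $\Phi$ and $|\kappa|\le\kappa_0\le1$ we have
$$H_L(\Phi+iL\kappa)=H_L(\Phi)+i\kappa\Pi-\kappa^2/2.$$
Let $\psi$ be a unit eigenvector whose eigenvalue $z$ has $\operatorname{Re}z\in\Delta'$. Taking real and imaginary parts of the expectation gives $\|\Pi\psi\|\le C$ and $\operatorname{Im}z=\kappa\langle\psi,\Pi\psi\rangle$. Hence $\|(H^e-\operatorname{Re}z)\psi\|\le w_0+C\kappa_0$. For small $w_0,\kappa_0$, (18) yields
$$|\operatorname{Im}z|\ge\alpha|\kappa|. \tag{19}$$

Let $O=\{z:\operatorname{Re}z\in\operatorname{int}\Delta',\ |\operatorname{Im}z|<\alpha\kappa_0/2\}$, and define
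$$Z=\{(z,\zeta)\in O\times(\mathbb C/2\pi\mathbb Z):\ |\operatorname{Im}\zeta|<L\kappa_0,\ z\text{ is an eigenvalue of }H_L(\zeta)\}.$$
Adding the finite-rank operator $B\,1_{\Delta''}(H_L(\Phi))$ to $H_L(\Phi)$ removes its spectrum in $\Delta''$. A Neumann series then shows that $H_L(\zeta)-z$ is an invertible operator plus one of finite rank, provided $\kappa_0$ is small, independently of $L$. So $Z$ is locally the zero set of a holomorphic determinant.

By (19), $|\operatorname{Im}\zeta|\le L\kappa_0/2$ on $Z$. The projection $Z\to O$ is therefore proper with finite fibres, so it is a finite branched covering.

Over a real $E$, the fibre is real by (19). Lemma 2 gives $E_k(\Phi)=E_0(\Phi+2\pi k)$. By (5) and (18), $E_0(\Phi)$ is strictly increasing while it lies in $\Delta'$, so it takes the value $E$ exactly once. The fibre is thus a single point, and the eigenvalue is simple. Branch values are discrete, so the covering has degree one.

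Hence $Z$ is the graph of a holomorphic function, which we lift to $\zeta=2\pi L\mathcal N_L(z)$. Since $|\operatorname{Im}\mathcal N_L|\le\kappa_0$ on $O$, all derivatives of $\mathcal N_L$ are bounded on compact subsets, uniformly in $L$ and $V$. On the real axis, (5) gives
$$\mathcal N_L'=\big(2\pi\langle\varphi,\Pi\varphi\rangle\big)^{-1}\ge1/C.$$
This proves the first assertion for any open interval $I$ with $\Delta\subset I\Subset\operatorname{int}\Delta'$. Taylor's formula gives
$$L\mathcal N_L'(E_k)(E_{k+1}-E_k)=1+O(1/L). \tag{20}$$

Under (E), we have $L^{-1}\sum\delta_{E_k}\to d\mathcal N$ almost surely, so $\mathcal N_L'\,dE\to d\mathcal N$ on $I$. By Montel's theorem, $\mathcal N_L'$ converges locally uniformly on $O$ to an analytic function, which equals $\rho$ on $I$. Inserting this in (20) completes the proof. ∎
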